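# Which sets support Sobolev functions? The case of positive measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hewett and Moiola asked for the maximal Sobolev regularity of a distribution supported in a given set $E\subset\mathbb R^n$, and solved the problem for sets of measure zero. We solve it for sets of positive measure. We give an exact covering criterion for an arbitrary set to support a non-zero Bessel potential, Besov or Triebel–Lizorkin function. For Borel sets of positive measure and empty interior, the maximal regularity in $H^{s,p}$ is
$$s_E(p)=\frac1p\,\inf\{\overline{\dim}_BK:\ K\text{ compact, } E\text{ contains no similar copy of }K\}.$$
We classify all possible behaviours at the critical exponent, and settle the open cases of fat Cantor sets, products and unions.

## 1. Introduction

Say that $E\subset\mathbb R^n$ *supports* a space $X$ of distributions if $\operatorname{supp}u\subset E$ for some $0\ne u\in X$. For $E\neq\emptyset$ with empty interior and $1<p<\infty$, put
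$$s_E(p)=\sup\{s:E\text{ supports }H^{s,p}\},\qquad \mathcal T_E=\{p:E\text{ does not support }H^{s_E(p),p}\}.$$
Motivated by scattering from fractal screens, Hewett and Moiola [HM] asked three questions.

- **Q1.** What is $s_E(p)$?
- **Q2.** Which functions $s_E$ occur?
- **Q3.** When is the supremum attained?

### Previous results

For Borel sets of measure zero, [HM] proves that $s_E(p)=(\dim_HE-n)/p'$ and determines all possible sets $\mathcal T_E$.

For sets of positive measure, the best general result is a capacity criterion. For $0<sp\le n$, a closed set $E$ with empty interior fails to support $H^{s,p}$ exactly when $\operatorname{cap}_{s,p}(B\setminus E)=\operatorname{cap}_{s,p}(B)$ for every ball $B$ [AH, Theorem 11.3.2]. This goes back to Ahlfors–Beurling [AB] and Polking [P1]. Bergqvist, Limani and Malman [BLM] recently extended it to weighted Fourier spaces on the circle. Polking [P2] constructed "Swiss cheeses" supporting $H^{n/p,p}$, and [HM] gives lower bounds on $s_E$ for fat Cantor sets.

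These results left Q1–Q3 open for sets of positive measure. In [HM] there is no counterpart of Hausdorff dimension, and no non-trivial upper bound on $s_E$. Even the existence of a set with $0<s_E(p)<n/p$ is posed there as an open problem. I know of no later solution.

### New results

Let $\mathcal D_k$ be the half-open dyadic cubes of side $\ell(Q)=2^{-k}$, and let $\mathcal D=\bigcup_{k\ge0}\mathcal D_k$. A *weight* is a family $\lambda=(\lambda_Q)_{Q\in\mathcal D}$ of non-negative numbers. Write $P\lambda(x)=\sum_{Q\ni x}\lambda_Q$.

A *cheese* is a set **of positive measure** of the form
$$S=\{x\in Q_0:P\lambda(x)<1\},\qquad Q_0\in\mathcal D.$$
It is a *$(d,p)$-cheese* if
$$\mathcal E_{d,p}(\lambda):=\sum_Q\lambda_Q^p\,\ell(Q)^d<\infty.$$
If in addition $\lambda$ takes only the values $0$ and $1$, we call $S$ a *plain $d$-cheese*. This is an ordinary Swiss cheese $Q_0\setminus\bigcup Q_i$ with $\sum\ell(Q_i)^d<\infty$.

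Put $\sigma_p=n(1/p-1)_+$ and $\sigma_{pq}=\max(\sigma_p,\sigma_q)$. Recall that $H^{s,p}=F^s_{p2}$ for $1<p<\infty$.

**Theorem 1 (exact criterion).** *Let $E\subset\mathbb R^n$ be arbitrary, $0<p<\infty$ and $0<q\le\infty$.*

*(a) For $s>\sigma_{pq}$, the set $E$ supports $F^s_{pq}$ if and only if it contains an $(n-sp,p)$-cheese. In particular, this holds for $H^{s,p}$ whenever $s>0$ and $1<p<\infty$.*

*(b) For $s>\sigma_p$, the set $E$ supports $B^s_{pq}$ if and only if it contains a cheese whose weight satisfies*
$$\|\lambda\|_{b^s_{pq}}:=\Big\|\Big(\sum_{Q\in\mathcal D_k}\lambda_Q^p\,\ell(Q)^{n-sp}\Big)^{1/p}\Big\|_{\ell^q(k\geq 0)}<\infty .$$

Define, with $\sup\emptyset=0$,
$$\theta(E)=\sup\{t\in(0,n):E\text{ contains a plain }(n-t)\text{-cheese}\}.$$
Lemma 7 below expresses $\theta(E)$ through the Hausdorff content of the complement of $E$.

**Theorem 2 (the threshold).** *If $E$ has positive inner measure and empty interior, then*
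$$s_E(p)=\theta(E)/p\qquad(1<p<\infty).$$
*More generally, for $0<p<\infty$ and $0<q\le\infty$, the supremum of the $s$ for which $E$ supports $B^s_{pq}$, or $F^s_{pq}$, is $\max\{\theta(E)/p,\sigma_p\}$.*

The next theorem describes $\theta(E)$ by the patterns that $E$ contains. Here $\overline{\dim}_B$ is upper box dimension.

**Theorem 3 (patterns).** *Let $E\subset\mathbb R^n$ be Borel.*

*(a) Let $K$ be compact with $\overline{\dim}_BK<\theta(E)$. For every sufficiently small $\rho>0$, we have $x+\rho K\subset E$ for all $x$ in a set of positive measure.*

*(b) Let $\theta(E)<t<n$. There is a compact $K$ with $\overline{\dim}_BK\le t$ such that $g(K)\not\subset E$ for every $C^\infty$ diffeomorphism $g$ of $\mathbb R^n$. If $E$ is closed, $K$ can be taken to be a convergent sequence together with its limit.*

Theorems 2 and 3 give the formula in the abstract. (When $\theta(E)=n$, use a cube for $K$.) Sobolev's embedding theorem says that for $sp>n$ the support of a non-zero $H^{s,p}$ function contains a ball. For $0<sp\le n$ the support contains a copy of every compact set of box dimension less than $sp$. Except at the critical exponent, this is the only restriction on $E$.

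**Theorem 4 (classification).** *Let $E$ have positive inner measure and empty interior. If $\theta(E)=0$, then $\mathcal T_E=\emptyset$. Otherwise $\mathcal T_E$ is one of*
$$\emptyset,\qquad(1,p_*),\qquad(1,p_*],\qquad(1,\infty)\qquad\qquad(1<p_*<\infty).$$
*Every pair $(\theta,\mathcal T)$ allowed by these rules, with $0\le\theta\le n$, is realised by a compact nowhere dense set of positive measure.*

Since $s_E$ is the supremum of $s_K$ over compact $K\subset E$, this and [HM] answer Q2 for all sets. The threshold functions are exactly $-c/p'$ and $c/p$, with $0\le c\le n$.

For the examples, fix $0\le d<n$ and $1<p<\infty$, and put, for $0<r\le 1$,
$$h_{d,p}(r)=r^d\quad(d>0),\qquad h_{0,p}(r)=(\log(2/r))^{1-p}.$$

**Theorem 5.** *Let $s>0$ and $1<p<\infty$.*

*(a) A product $E_1\times E_2$ supports $H^{s,p}(\mathbb R^{n_1+n_2})$ if and only if each $E_i$ supports $H^{s,p}(\mathbb R^{n_i})$.*

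*(b) Let $E\subset[0,1]$ be a Cantor set of positive measure, obtained by removing at step $j\ge1$ a central open gap of length $g_j>0$ from each of the $2^{j-1}$ remaining intervals. Then $E^n$ supports $H^{s,p}(\mathbb R^n)$ if and only if*
$$sp\le1\quad\text{and}\quad\sum_j2^jh_{1-sp,p}(g_j)<\infty .$$

*(c) Let $sp\le n$ and $E=[0,1]^n\setminus\bigcup_iB(x_i,r_i)$, where $1\ge r_i\to0$. If $\sum h_{n-sp,p}(r_i)<\infty$ and $|E|>0$, then $E$ supports $H^{s,p}$. If the series diverges and the $x_i$ are independent and uniform in $[0,1]^n$, then almost surely it does not.*

*(d) $\mathbb R^n$ is the union of two Borel sets, neither of which supports any $H^{s,p}$ with $s>0$.*

For the fat Cantor sets of [HM], where $g_j=\beta\alpha^{j-1}$, part (b) gives the threshold
$$\frac1p\Big(1+\frac{\log2}{\log\alpha}\Big)$$
in every dimension, as suggested there. The threshold is not attained. Taking $g_j\asymp2^{-2^{2^j}}$ proves their "ultra-fat" Cantor set conjecture. Part (a) strengthens their conjecture on products. Part (d) shows that their union theorem for $s\le0$ extends to no $s>0$.

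A compact planar sound-hard screen in $\mathbb R^3$ can scatter waves precisely when it supports $H^{1/2,2}(\mathbb R^2)$; see [CH]. By Theorem 1, this happens exactly when it contains a $(1,2)$-cheese. For a fat Cantor dust the condition is $\sum 2^j/\log(2/g_j)<\infty$.

**Sources of the methods.** The selection of maximal cubes and the smooth truncation of atomic sums in §2 follow ideas of Netrusov; see [AH, Chapters 4 and 10]. Lemma 8 adapts the martingale method of Shmerkin and Suomala [SS]. The set function in §5 is a dyadic model of Bessel capacity in the spirit of Hedberg and Wolff [HW], and Lemma 9 is the corresponding form of [AH, Theorem 11.3.2]. We prove these statements directly.

## 2. Proof of Theorem 1

### Preliminaries

For odd $L$, let $LQ$ be the concentric half-open cube of side $L\ell(Q)$. Put
$$\|\lambda\|_{f^s_{pq}}=\Big\|\,\big\|(\ell(Q)^{-s}\lambda_Q1_Q)_Q\big\|_{\ell^q}\Big\|_{L^p}.$$
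Then $f^s_{pq}\subset f^s_{p\infty}\subset b^s_{p\infty}$, and
$$\|\lambda\|_{f^s_{pp}}^p=\|\lambda\|_{b^s_{pp}}^p=\mathcal E_{n-sp,p}(\lambda).$$
Let $(A,a)$ stand for $(B,b)$ or $(F,f)$, with parameters as in Theorem 1. We use two standard results.

**Wavelets** [T2, Theorem 1.20]. Expand $u\in A^s_{pq}$ in a sufficiently smooth inhomogeneous Daubechies basis, and let $u_Q$ be the sum of the terms indexed by $Q$. Then $u=\sum u_Q$ as distributions, and $(\|u_Q\|_\infty)_Q\in a^s_{pq}$. Each $u_Q$ is continuous and vanishes outside $LQ$, for a fixed odd $L$.

**Atoms** [T1, Theorem 13.8]. Let $\lambda\in a^s_{pq}$. Suppose that $u_Q\in C^\infty$ is supported in $3Q$ and $|\partial^\alpha u_Q|\le C_\alpha\lambda_Q\ell(Q)^{-|\alpha|}$ for all $\alpha$. Then $\sum u_Q\in A^s_{pq}$. No moment conditions are needed in our range of $s$.

Suppose that $\lambda\in b^s_{p\infty}$ with $s>\sigma_p$, and that the cubes with $\lambda_Q\neq0$ lie in a bounded set. Then
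$$\sum_Q\lambda_Q|Q|<\infty. \tag{1}$$
Indeed, generation $k$ contributes at most $C2^{-k(s-\sigma_p)}$. This follows from Hölder's inequality if $p\ge1$, and from $\ell^p\subset\ell^1$ if $p<1$.

In a cheese $S$ we always assume that $\lambda_Q\le1$, and that $\lambda_Q=0$ unless $Q$ meets $Q_0$. Neither normalisation changes $S$. Let $\lambda^J$ be the restriction of $\lambda$ to cubes of side less than $2^{-J}$. Put
$$S_\eta=\{x\in Q_0:P\lambda(x)\le1-\eta\},$$
which has positive measure for small $\eta>0$. If $2^{-J}\le\ell(Q_0)$ and $R\in\mathcal D_J$ meets $S_\eta$, then
$$\{x\in R:P\lambda^J(x)<\eta\}\subset S, \tag{2}$$
because $P\lambda-P\lambda^J$, the contribution of the larger cubes, is constant on $R$ and at most $1-\eta$.

**Lemma 6.** *Let $s>0$, let $L$ be odd, and let $\lambda\in f^s_{p\infty}$. There is a weight $\mu\le C(n,s,L)\lambda$ that belongs to $f^s_{pq}$ for every $q>0$ and satisfies*
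$$\sum\lambda_Q1_{LQ}\le\sum\mu_Q1_{LQ}\quad\text{everywhere.}$$

*Proof.* Put $G=\sup_Q\ell(Q)^{-s}\lambda_Q1_Q\in L^p$. For $m\in\mathbb Z$ let
$$\mathcal G_m=\{Q:2^m<\ell(Q)^{-s}\lambda_Q\le2^{m+1}\},$$
and let $\mathcal G_m^*$ consist of its maximal cubes. If $Q\subset R$, then $LQ\subset LR$. The cubes $LQ$ of one generation overlap $L^n$ times. Summing a geometric series, for $R\in\mathcal G_m^*$ we get
$$\sum_{Q\in\mathcal G_m,\ Q\subset R}\lambda_Q1_{LQ}\le C2^m\ell(R)^s1_{LR}.$$
Set $\mu_R=C2^m\ell(R)^s$ for $R\in\mathcal G_m^*$, and $\mu_R=0$ for all other cubes. Both required inequalities hold.

The cubes of $\mathcal G_m^*$ are disjoint and lie in $\{G>2^m\}$. Hence
$$\big\|(\ell(R)^{-s}\mu_R1_R(x))_R\big\|_{\ell^q}\le C\big\|(2^m)_{2^m<G(x)}\big\|_{\ell^q}\le C_qG(x).\qquad\square$$

### From a function to a cheese

Let $0\ne u\in A^s_{pq}$ be supported in $E$. After multiplying by a test function, we may assume that its support is compact. Take its wavelet expansion and put
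$$\lambda_Q=\|u_Q\|_\infty,\qquad v_J=\sum_{\ell(Q)\ge2^{-J}}u_Q .$$
Each $v_J$ is continuous, and $v_J\to u$ in $L^1$ by (1).

The function $v_k$ is the projection of $u$ onto the scaling functions of generation $k+1$, whose supports have diameter $O(2^{-k})$. So if $x\notin\operatorname{supp}u$, then $v_k(x)=0$ for all large $k$. It follows that
$$|v_J(x)|\le\sum_Q\lambda^J_Q1_{LQ}(x)\qquad\text{for every }x\notin\operatorname{supp}u. \tag{3}$$

In case (b), put $\mu=\lambda^J$. In case (a), apply Lemma 6 to $\lambda^J$ to get $\mu\in f^s_{pp}=b^s_{pp}$. Let $\nu_Q$ be the sum of $\mu_R$ over the $L^n$ cubes $R\subset LQ$ with $\ell(R)=\ell(Q)$. Then $\nu$ has the summability required by the theorem. Also $P\nu=\sum\mu_R1_{LR}$ dominates the right side of (3).

Since $\mu\le C\lambda^J$, (1) gives $\|P\nu\|_1\to0$ as $J\to\infty$. Fix $J$ with $\|P\nu\|_1<\|v_J\|_1$. For some rational $\delta>0$, the set
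$$\{P\nu<\delta<|v_J|\}$$
then has positive measure. By (3) it lies in $E$.

The open set $\{|v_J|>\delta\}$ is a countable union of dyadic cubes. For one of them, say $Q_0$, the set $\{x\in Q_0:P(\nu/\delta)(x)<1\}$ has positive measure. This is the required cheese.

### From a cheese to a function

Let $S\subset E$ be a cheese as in the theorem, with weight $\lambda$. Fix $\eta>0$ with $|S_\eta|>0$. In case (b), put $\mu=\lambda^J$. In case (a), apply Lemma 6 to $\lambda^J$ with $L=1$. In both cases
$$\mu\in a^s_{pq},\qquad\mu\le C\lambda^J,\qquad P\mu\ge P\lambda^J.$$
Choose $\varphi_Q\in C_c^\infty(\operatorname{int}3Q)$ with $1_Q\le\varphi_Q\le1$, by translating and dilating one function. Set
$$w=\eta^{-1}\sum_Q\mu_Q\varphi_Q .$$

By (1), $\|w\|_1\to0$ as $J\to\infty$. We can therefore fix a large $J$ and a cube $R\in\mathcal D_J$ such that $R\cap S_\eta\cap\{w<1/4\}$ has positive measure. By (2), $R\cap\{w<1\}\subset S$.

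Choose $\chi\in C_c^\infty(\operatorname{int}R)$ that is non-zero on a positive-measure subset of $\{w<1/4\}$. Choose a smooth $\Phi$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty]$. Then $u=\chi\Phi(w)$ is non-zero. Since $w$ is lower semicontinuous, the set $\{w\le1/2\}$ is closed. Hence
$$\operatorname{supp}u\subset\operatorname{supp}\chi\cap\{w\le1/2\}\subset E.$$

It remains to show that $u\in A^s_{pq}$. Let $w_k$ be the part of $w$ coming from generations at most $k$, with $w_{-1}=0$. As $\mu$ is bounded, $|\partial^\alpha w_k|\le C_\alpha2^{k|\alpha|}$ for $|\alpha|\ge1$. By the chain rule, the function
$$G_k=\int_0^1\Phi'\big(w_{k-1}+\tau(w_k-w_{k-1})\big)\,d\tau$$
satisfies $|\partial^\alpha G_k|\le C_\alpha2^{k|\alpha|}$ for all $\alpha$. Telescoping $\Phi(w_k)$ gives, with bounded pointwise convergence,
$$u=\chi+\eta^{-1}\sum_{k\ge0}\sum_{Q\in\mathcal D_k}\mu_Q\,\chi\varphi_QG_k .$$
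This is an atomic sum, so $u\in A^s_{pq}$. $\square$

## 3. Proof of Theorem 2

Let $\mathcal M^d(Y)$ be the infimum of $\sum\ell(Q_i)^d$ over all covers of $Y$ by cubes in $\mathcal D$.

**Lemma 7.**

*(a) If $0\le d<d'<n$, every $(d,p)$-cheese contains a plain $d'$-cheese.*

*(b) Every $(d,p)$-cheese is a $(d,\tilde p)$-cheese for all $\tilde p\ge p$.*

*(c) For $0<d<n$, a set $E$ contains a plain $d$-cheese if and only if $\mathcal M^d(Q\setminus E)<\ell(Q)^d$ for some $Q\in\mathcal D$.*

The negation of the condition in (c) is the full-content condition behind Falconer's large intersection classes [F].

*Proof.* (a) Put $\varepsilon=(d'-d)/p$, and call $Q$ *bad* if $\lambda_Q>\ell(Q)^\varepsilon$. Then
$$\sum_{Q\text{ bad}}\ell(Q)^{d'}\le\mathcal E_{d,p}(\lambda)<\infty.$$
Fix $\eta>0$ with $|S_\eta|>0$. Let $U$ be the union of the bad cubes of side less than $2^{-J}$. For large $J$ we have $|U|<|S_\eta|$ and $\sum_{k>J}2^{-k\varepsilon}<\eta$. Some $R\in\mathcal D_J$ meets $S_\eta\setminus U$ in positive measure. By (2), $R\setminus U$ is a plain $d'$-cheese contained in $S$.

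(b) This holds because $\lambda_Q\le1$.

(c) Suppose that cubes $Q_i$ cover $Q\setminus E$ and $\sum\ell(Q_i)^d<\ell(Q)^d$. Each $Q_i$ is smaller than $Q$, so $\sum|Q_i|<|Q|$. Thus $Q\setminus\bigcup Q_i$ is a plain $d$-cheese in $E$.

Conversely, let $S=Q_0\setminus\bigcup Q_i\subset E$ be a plain $d$-cheese, and let $k$ be large. At least $|S|2^{kn}$ cubes $Q\in\mathcal D_k$ meet $S$. For each of them, $Q\setminus S$ is covered by the holes $Q_i$ contained in $Q$. So for one of them, $\mathcal M^d(Q\setminus E)\le C2^{-kn}<2^{-kd}$. $\square$

To prove Theorem 2, it suffices to consider $B^s_{pp}$, because $B^{s+\varepsilon}_{pp}\subset A^s_{pq}\subset B^{s-\varepsilon}_{pp}$ for all $\varepsilon>0$.

If $s<\sigma_p$, then $E$ supports $B^s_{pp}$. For $p\ge1$, use the indicator of a compact subset of positive measure. For $p<1$, use a Dirac mass.

If $\sigma_p<s<\theta(E)/p$, then $E$ contains a plain $(n-sp)$-cheese. By Theorem 1, it supports $B^s_{pp}$.

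Conversely, suppose that $s>\sigma_p$ and $E$ supports $B^s_{pp}$. Since $E$ has empty interior, Sobolev's embedding theorem gives $sp\le n$. Theorem 1 and Lemma 7(a) then give $\theta(E)\ge sp$. $\square$

## 4. Proof of Theorem 3

Let $\mathcal N(K,\delta)$ be the least number of balls of radius $\delta$ that cover $K$.

### Part (a)

Choose $t>\overline{\dim}_BK$ and a plain $(n-t)$-cheese $S=Q_0\setminus\bigcup Q_i$ contained in $E$. Uniformly for $0<\rho\le1$,
$$|Q_i-\rho K|\le C\ell(Q_i)^n\,\mathcal N(K,\ell(Q_i))\le C\ell(Q_i)^{n-t}.$$
This bound is summable in $i$. For each fixed $i$, $|(Q_i-\rho K)\setminus Q_i|\to0$ as $\rho\to0$. By dominated convergence,
$$\Big|S\cap\bigcup_i(Q_i-\rho K)\Big|\to0.$$
The points $x\in Q_0$ with $x+\rho K\not\subset Q_0$ lie within $C\rho$ of $\partial Q_0$. So $x+\rho K\subset S$ for all $x\in S$ outside a set whose measure tends to zero. $\square$

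### A small set meeting many large sets

The logarithmic dependence on $M$ in the next lemma is what allows all diffeomorphisms to be treated at once.

**Lemma 8.** *Let $0<a<d<n$, $A\ge1$ and $M\ge3$, and put $\kappa=(d-a)/(2a+2)$. Let $\Sigma$ be a family of probability measures on $X=[-1,1]^n$ with the following properties.*

1. *Every $\sigma\in\Sigma$ satisfies $\sigma(B(x,r))\le Ar^d$ for all $x$ and $r$.*
2. *For each $0<\varepsilon\le1$ there is a subfamily $\Sigma_\varepsilon$ with at most $M\exp(A\varepsilon^{-\kappa})$ members, such that each $\sigma\in\Sigma$ has some $\sigma'\in\Sigma_\varepsilon$ with $|\int f\,d\sigma-\int f\,d\sigma'|\le\varepsilon\operatorname{Lip}f$ for all Lipschitz $f$.*

*Then some compact $K\subset X$ meets the support of every $\sigma\in\Sigma$ and satisfies*
$$\mathcal N(K,\delta)\le C(\log M)^C\delta^{a-n}\qquad(0<\delta\le1),$$
*where $C=C(n,a,d,A)$.*

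*Proof.* Add normalised Lebesgue measure on $X$ to $\Sigma$, increasing $A$ if necessary. Let $\Gamma_k=2^{-k}\mathbb Z^n\cap X$. For $z\in\Gamma_k$ put
$$\phi_{k,z}(x)=\prod_{i=1}^n(1-2^k|x_i-z_i|)_+ .$$
These functions sum to $1$ on $X$.

Let $k_0\ge5$ be an integer to be chosen below, and put $H_k=2^{a(k-k_0)}$. Starting from $f_{k_0}=1$, we construct functions
$$f_k=H_k\sum_{z\in W_k}\phi_{k,z},\qquad W_k\subset\Gamma_k,$$
on $X$, with decreasing supports, such that
$$\Big|\int(f_{k+1}-f_k)\,d\sigma\Big|\le2k^{-2}\qquad(\sigma\in\Sigma). \tag{4}$$
As $k_0\geq5$, this keeps every $\int f_k\,d\sigma$ in $[1/2,3/2]$.

*The random step.* Suppose that $f_k$ has been constructed. It is multilinear on each cube of the finer grid, so
$$f_k=\sum_{z\in\Gamma_{k+1}}f_k(z)\phi_{k+1,z}.$$
Each non-zero coefficient lies in $[2^{-n}H_k,H_k]$. Put each $z\in\Gamma_{k+1}$ in $W_{k+1}$ independently, with probability $f_k(z)/H_{k+1}$. Then $\mathbb Ef_{k+1}=f_k$ and $\operatorname{supp}f_{k+1}\subset\operatorname{supp}f_k$.

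Fix $\sigma\in\Sigma$. The integral $\int f_{k+1}\,d\sigma$ is a sum of independent variables, indexed by the $z$ with $f_k(z)>0$. They take values in $[0,c_z]$, where $c_z=H_{k+1}\int\phi_{k+1,z}\,d\sigma$. We have
$$\max_zc_z\le C2^{-(d-a)k},\qquad\sum_zc_z\le2^{n+a}\int f_k\,d\sigma\le C.$$
So $\sum c_z^2\le C2^{-(d-a)k}$, and Hoeffding's inequality gives
$$\mathbb P\Big(\Big|\int(f_{k+1}-f_k)\,d\sigma\Big|>k^{-2}\Big)\le2\exp\big(-ck^{-4}2^{(d-a)k}\big). \tag{5}$$

*All measures at once.* Always $\operatorname{Lip}(f_{k+1}-f_k)\le C2^{(a+1)k}$. Take $\varepsilon=c'k^{-2}2^{-(a+1)k}$ with $c'$ small. To obtain (4), it then suffices to avoid the event in (5) for each $\sigma\in\Sigma_\varepsilon$. The total probability of these events is at most
$$2M\exp\big(Ck^{2\kappa}2^{(d-a)k/2}-ck^{-4}2^{(d-a)k}\big).$$
For a sufficiently large constant $C_1$, this is less than $1$ whenever $2^{(d-a)k/2}\ge C_1\log M$. Let $k_0\ge5$ be the least integer satisfying that inequality. Then every step can be carried out, and $2^{k_0}\le C(\log M)^{2/(d-a)}$.

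*The limit set.* Put $K=\bigcap_k\operatorname{supp}f_k$. Each $\operatorname{supp}f_k$ meets each $\operatorname{supp}\sigma$, so by compactness $K$ does too.

The bound on the Lebesgue integral of $f_k$ gives $\#W_k\le C2^{kn}/H_k$. Hence
$$\mathcal N(K,2^{-k})\le C2^{ak_0}2^{k(n-a)}\qquad(k\ge k_0).$$
For $k<k_0$, the same bound follows from $\mathcal N(X,2^{-k})\le C2^{kn}$. $\square$

### Part (b)

Put $a=n-t$ and choose $d$ with $a<d<n-\theta(E)$. By Lemma 7(c),
$$\mathcal M^d(Q\setminus E)=\ell(Q)^d\qquad\text{for every }Q\in\mathcal D.$$
Let $T_Q$ be the homothety taking $[0,1)^n$ onto $Q$. The Borel sets $T_Q^{-1}(Q\setminus E)$ all have $d$-dimensional Hausdorff content at least some $c(n)>0$.

Frostman's lemma [M, Theorem 8.8] says that a Borel set $Y$ has a compact subset carrying a measure $\mu$ of mass at least $c(n)\mathcal H^d_\infty(Y)$, with $\mu(B(x,r))\le r^d$. So there are probability measures $\mu_Q$ on $[0,1]^n$ with
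$$T_Q(\operatorname{supp}\mu_Q)\subset Q\setminus E,\qquad\mu_Q(B(x,r))\le Cr^d,$$
where $C$ is independent of $Q$.

Take $\kappa$ from Lemma 8 and fix an integer $N\ge n/\kappa$. For $m\ge1$, let $\mathcal F_m$ be the set of smooth diffeomorphisms $g$ such that:

- $|g(0)|\le m$, and $g$ is $m$-Lipschitz on $X$;
- on $\overline B(g(0),\sqrt n)$, the map $g^{-1}$ is $m$-Lipschitz and its derivatives of orders $1,\dots,N$ are bounded by $m$.

Every smooth diffeomorphism belongs to some $\mathcal F_m$.

Fix $m$. Let $J\ge1$ be so large that $R_m:=m\sqrt n\,2^{-J}\le2^{-m}$. For $g\in\mathcal F_m$, let $Q\in\mathcal D_J$ be the cube containing $g(0)$, and define
$$\Psi_g=R_m^{-1}\,g^{-1}\circ T_Q:[0,1]^n\to X,\qquad\sigma_g=(\Psi_g)_*\mu_Q .$$
The maps $\Psi_g$ are bounded in $C^N$ independently of $g$ and $J$, and
$$|\Psi_g(x)-\Psi_g(y)|\ge\frac{|x-y|}{m^2\sqrt n}.$$
Hence the measures $\sigma_g$ satisfy hypothesis 1 of Lemma 8, with a constant independent of $J$.

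By the Kolmogorov–Tikhomirov theorem [KT], a bounded subset of $C^N([0,1]^n;\mathbb R^n)$ has an $\varepsilon$-net in the uniform norm with at most $\exp(C\varepsilon^{-n/N})$ elements. At most $C_m2^{Jn}$ cubes $Q$ occur. Taking a net for each cube verifies hypothesis 2, with $M=C_m2^{Jn}$ and with $A$ independent of $J$.

Apply Lemma 8 and dilate the resulting set by $R_m$. We obtain a compact set $K_m\subset R_mX$ such that
$$g(K_m)\cap T_Q(\operatorname{supp}\mu_Q)\ne\emptyset\qquad(g\in\mathcal F_m), \tag{6}$$
and
$$\mathcal N(K_m,\delta)\le C_mJ^{C_m}R_m^t\,\delta^{-t}\qquad(0<\delta\le R_m).$$
Since $t>0$ and $R_m$ decays exponentially in $J$, we can fix $J$ so that $C_mJ^{C_m}R_m^t\le2^{-m}$.

The set $K=\{0\}\cup\bigcup_mK_m$ is compact. By (6), no smooth diffeomorphism maps it into $E$. The sets $K_m$ with $R_m<\delta$ all lie in $\delta X$. Therefore
$$\mathcal N(K,\delta)\le C+\sum_m2^{-m}\delta^{-t},$$
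and $\overline{\dim}_BK\le t$.

Finally, suppose that $E$ is closed. For each $m$, the finitely many compact sets $T_Q(\operatorname{supp}\mu_Q)$ in (6) are at positive distance from $E$. The maps in $\mathcal F_m$ are $m$-Lipschitz on $K_m$. So we may replace $K_m$ by a sufficiently dense finite subset. Then $K$ consists of a sequence tending to $0$, together with $0$. $\square$

## 5. The critical exponent

Fix $1<p<\infty$ and $0\le d<n$, and put $s=(n-d)/p$. Define
$$\gamma(Y)=\gamma_{d,p}(Y)=\inf\{\mathcal E_{d,p}(\lambda):P\lambda\ge1\text{ on }Y\}.$$
This set function is monotone. Taking suprema of weights shows that it is countably subadditive. Also $\gamma(Y+x)\le C\gamma(Y)$, because a translated dyadic cube meets at most $2^n$ dyadic cubes of the same size.

**Lemma 9.** *There is $c_0>0$ such that the following hold for every set $E$.*

*(a) If $V$ is bounded and open and $\gamma(V\setminus E)<c_0|V|$, then $E\cap V$ supports $H^{s,p}$.*

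*(b) If $E$ supports $H^{s,p}$, then $\gamma(B(x,r)\setminus E)=o(r^n)$ as $r\to0$, for all $x$ in a subset of $E$ of positive measure.*

*Proof.* (a) By Minkowski's inequality,
$$\|P\lambda\|_p\le\sum_{k\geq0}2^{-ks}\,\mathcal E_{d,p}(\lambda)^{1/p}.$$
So for small $c_0$ there is a weight with $\mathcal E_{d,p}(\lambda)<\infty$, with $P\lambda\ge1$ on $V\setminus E$, and with $\|P\lambda\|_p^p<|V|$. The set $V\cap\{P\lambda<1\}$ lies in $E$ and has positive measure. Its intersection with some dyadic cube in $V$ is a $(d,p)$-cheese. Apply Theorem 1.

(b) Let $S\subset E$ be a $(d,p)$-cheese with weight $\lambda$. Let $\nu$ be the measure that places mass $\lambda_Q^p\ell(Q)^d$ at the centre of each $Q$. It is finite and singular. Almost every $x\in S$ has the following three properties:

- $\nu(B(x,r))=o(r^n)$, by Lebesgue's differentiation theorem;
- $\sum\lambda_Q1_{3Q}(x)<\infty$, by (1);
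- $x$ lies on the boundary of no dyadic cube.

Fix such an $x$, and write $P\lambda(x)=1-2\eta$. Choose $J$ with $2^{-J}\le\ell(Q_0)$ and $\sum\lambda_Q^J1_{3Q}(x)\le\eta$. For small $r$, the ball $B(x,r)$ lies in a single cube of $\mathcal D_J$.

Let $y\in B(x,r)\setminus E$. By (2), $P\lambda^J(y)\ge2\eta$. Every cube $Q\ni y$ with $\ell(Q)\ge r$ has $x\in3Q$, so these cubes contribute at most $\eta$ to $P\lambda^J(y)$. The cubes of side less than $r$ therefore contribute at least $\eta$, and they lie in $B(x,(1+\sqrt n)r)$. Hence
$$\gamma(B(x,r)\setminus E)\le\eta^{-p}\,\nu\big(B(x,(1+\sqrt n)r)\big)=o(r^n).\qquad\square$$

**Lemma 10.** *Suppose that a Borel set $Y$ meets at most $CN_k$ cubes of $\mathcal D_k$, and carries a probability measure $\mu$ with $\mu(Q)\le C/N_k$ for $Q\in\mathcal D_k$, for all $k\geq0$. Then*
$$\gamma(Y)\asymp\Big(\sum_{k\ge0}a_k\Big)^{1-p},\qquad a_k=(2^{kd}/N_k)^{1/(p-1)}.$$
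*In particular, $\gamma(Y)=0$ exactly when the series diverges.*

*Proof.* For $k\le m$, give weight $a_k/\sum_{j\le m}a_j$ to each cube of $\mathcal D_k$ that meets $Y$. Then $P\lambda\ge1$ on $Y$, and $\mathcal E_{d,p}(\lambda)\le C(\sum_{j\le m}a_j)^{1-p}$. Let $m\to\infty$.

Conversely, if $P\lambda\ge1$ on $Y$, Hölder's inequality gives
$$1\le\sum_Q\lambda_Q\mu(Q)\le\mathcal E_{d,p}(\lambda)^{1/p}\Big(\sum_Q\mu(Q)^{p'}\ell(Q)^{-d/(p-1)}\Big)^{1/p'}.$$
The last sum is at most $C\sum_ka_k$. $\square$

Taking $N_k=\max\{1,(2^kr)^n\}$ gives
$$\gamma_{d,p}(B(x,r))\asymp h_{d,p}(r)\qquad(0<r\le1). \tag{7}$$

**Lemma 11.** *Let $Z$ be non-empty and compact, and put $E_Z=\mathbb R^n\setminus(Z+\mathbb Q^n)$. If $\gamma(Z)=0$, then $E_Z\cap V$ supports $H^{s,p}$ for every open ball $V$. If $\gamma(Z)>0$, then $E_Z$ does not support $H^{s,p}$.*

*Proof.* If $\gamma(Z)=0$, then $\gamma(Z+\mathbb Q^n)=0$, and Lemma 9(a) applies.

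Suppose that $\gamma(Z)>0$, and let $0<r\le1$. Split $Z$ into at most $Cr^{-n}$ pieces of diameter less than $r/2$. By subadditivity, one piece has $\gamma\ge cr^n$. Every ball $B(x,r)$ contains a rational translate of that piece. So $\gamma(B(x,r)\setminus E_Z)\ge c'r^n$ for all $x$ and all $r\le1$. Apply Lemma 9(b). $\square$

### Proof of Theorem 4

If $\theta(E)=0$, the critical space is $L^p$, which $E$ supports. If $\theta=\theta(E)>0$, then $p\notin\mathcal T_E$ exactly when $E$ contains an $(n-\theta,p)$-cheese. By Lemma 7(b), $\mathcal T_E$ is an initial segment of $(1,\infty)$. This gives the stated list.

For the examples, take $I\subset\{1,2,\dots\}$ and put
$$Z=\Big\{\sum_{j\in I}\varepsilon_j2^{-j}:\varepsilon_j\in\{0,1\}\Big\}^n.$$
With the measure given by independent fair digits, $Z$ satisfies the hypotheses of Lemma 10 for $N_k=2^{n\#(I\cap[1,k])}$. Given any sequence $\beta_k$ whose increments eventually lie in $[0,1]$, we can arrange that $N_k\asymp2^{n\beta_k}$. To do so, let $I$ consist of the large $k$ for which $\lfloor\beta_k\rfloor>\lfloor\beta_{k-1}\rfloor$.

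Given $0<\theta\le n$, put $d_0=n-\theta$. Choose $I$ with $N_k\asymp2^{kd_0}w_k$, where $w_k$ is given for large $k$ by a row of this table.

| $w_k$ | the set of $p$ with $\sum w_k^{-1/(p-1)}<\infty$ |
|---|---|
| $1$ | $\emptyset$ |
| $k^{p_*-1}$ | $(1,p_*)$ |
| $(k\log^2k)^{p_*-1}$ | $(1,p_*]$ |
| $2^{\sqrt k}$ | $(1,\infty)$ |

By Lemma 10, $\gamma_{d,p}(Z)$ vanishes for $d>d_0$ and is positive for $d<d_0$. At $d=d_0$, it is positive exactly for the listed $p$. The set $E_Z$ has empty interior. By Lemma 11, $\theta(E_Z)=\theta$, and $\mathcal T_{E_Z}$ is the listed set.

To obtain a compact example, enumerate the pairs $(d_j,p_j)$ for which
$$\gamma_{d_j,p_j}(Z)=0,\qquad d_j\in\mathbb Q\cup\{d_0\},\qquad p_j\in\mathbb Q\cup\{p_*\}.$$
Fix $x_0\in E_Z$. By Lemma 11, there are compact sets $F_j\subset E_Z\cap B(x_0,1/j)$ supporting $H^{(n-d_j)/p_j,\,p_j}$. The set $F=\{x_0\}\cup\bigcup_jF_j\subset E_Z$ is compact and nowhere dense, and has positive measure. By Theorem 1 and Lemma 7(a),(b), it supports the same spaces $H^{s,p}$ as $E_Z$.

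For $\theta=0$, choose $N_k\asymp2^{kn-\sqrt k}$. Then $|Z|=0$, but $\gamma_{d,p}(Z)>0$ for all $d<n$ and all $p$. So $E_Z$ has full measure and supports no $H^{s,p}$ with $s>0$. Any compact subset of positive measure is an example. $\square$

## 6. Proof of Theorem 5

**(a)** Strichartz's Fubini theorem [S] gives, for $s>0$, $1<p<\infty$ and $u\in L^p(\mathbb R^{n_1+n_2})$,
$$\|u\|_{H^{s,p}}^p\asymp\int\|u(\cdot,y)\|^p_{H^{s,p}(\mathbb R^{n_1})}\,dy+\int\|u(x,\cdot)\|^p_{H^{s,p}(\mathbb R^{n_2})}\,dx .$$
Hence the tensor product of two $H^{s,p}$ functions belongs to $H^{s,p}$. This proves sufficiency.

Conversely, let $0\ne u\in H^{s,p}$ have compact support in $E_1\times E_2$. For a set of $y$ of positive measure, $u(\cdot,y)$ is a non-zero element of $H^{s,p}$. It is supported in the first projection of $\operatorname{supp}u$, which is a compact subset of $E_1$. The same argument applies to $E_2$.

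**(b)** By (a), we may take $n=1$. Sobolev's embedding theorem excludes $sp>1$. So let $d=1-sp\ge0$ and $h=h_{d,p}$. The intervals remaining after step $k$ have a common length, which lies between $|E|2^{-k}$ and $2^{-k}$.

Suppose that the series converges. Let $V$ be the interior of one of these intervals. By (7),
$$\gamma(V\setminus E)\le C2^{-k}\sum_{j>k}2^jh(g_j)=o(|V|)\qquad(k\to\infty).$$
By Lemma 9(a), $E$ supports $H^{s,p}$.

Suppose that the series diverges. Code the points of $E$ by digits $\omega_j$, with $\omega_j=0$ for the left interval at step $j$ and $\omega_j=1$ for the right. Under normalised Lebesgue measure on $E$, these digits are independent and fair. Let $m_j\ge0$ be the least integer with $2^{-m_j}\le2^jh(g_j)$, and consider the events
$$\Omega_j=\{\omega_j=0,\ \omega_{j+1}=\dots=\omega_{j+m_j}=1\}.$$
We have $\mathbb P(\Omega_j)\ge\frac14\min\{1,2^jh(g_j)\}$, so $\sum\mathbb P(\Omega_j)=\infty$.

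For $i<j$, the events $\Omega_i$ and $\Omega_j$ are disjoint if $j\le i+m_i$, and independent otherwise. So the variance of $\sum_{j\le k}1_{\Omega_j}$ is at most its mean. By Chebyshev's inequality, almost every $x\in E$ lies in infinitely many $\Omega_j$.

If $x\in\Omega_j$, then $x$ is within $2^{-j-m_j}\le h(g_j)$ of a gap of length $g_j$. Since $g_j\le Ch(g_j)$, that gap lies in $B(x,r_j)$, where $r_j=C'h(g_j)\to0$. By (7),
$$\gamma(B(x,r_j)\setminus E)\ge cr_j.$$
By Lemma 9(b), $E$ does not support $H^{s,p}$.

**(c)** Write $h=h_{n-sp,p}$. In the convergent case, let $V=(0,1)^n\setminus\bigcup_{i\le k}\overline B(x_i,r_i)$. Then $|V|\ge|E|$, while
$$\gamma(V\setminus E)\le C\sum_{i>k}h(r_i)\to0.$$
Apply Lemma 9(a).

In the divergent case, put $\rho_i=h(r_i)^{1/n}$. Then $\rho_i\to0$ and $r_i\le C\rho_i$. By the second Borel–Cantelli lemma and Fubini's theorem, almost surely almost every $x\in[0,1]^n$ lies in infinitely many balls $B(x_i,\rho_i)$. For those $i$, (7) gives
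$$\gamma\big(B(x,(C+1)\rho_i)\setminus E\big)\ge c\rho_i^n.$$
Apply Lemma 9(b).

**(d)** Take the set $Z$ from the last paragraph of §5. The Borel set $E_Z$ supports no $H^{s,p}$ with $s>0$. Its complement has measure zero, so it supports none either. $\square$

## References

[AB] L. Ahlfors and A. Beurling, Conformal invariants and function-theoretic null-sets, *Acta Math.* 83 (1950).

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[BLM] L. Bergqvist, A. Limani and B. Malman, Uniqueness sets in weighted $\ell^2$-spaces via simultaneous approximation, arXiv:2609.24307.

[CH] S. N. Chandler-Wilde and D. P. Hewett, Well-posed PDE and integral equation formulations for scattering by fractal screens, *SIAM J. Math. Anal.* 50 (2018).

[F] K. J. Falconer, Sets with large intersection properties, *J. London Math. Soc.* 49 (1994).

[HM] D. P. Hewett and A. Moiola, On the maximal Sobolev regularity of distributions supported by subsets of Euclidean space, *Anal. Appl.* 15 (2017); arXiv:1507.02698.

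[HW] L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, *Ann. Inst. Fourier* 33 (1983).

[KT] A. N. Kolmogorov and V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, *Uspekhi Mat. Nauk* 14 (1959).

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[P1] J. C. Polking, Approximation in $L^p$ by solutions of elliptic partial differential equations, *Amer. J. Math.* 94 (1972).

[P2] J. C. Polking, A Leibniz formula for some differentiation operators of fractional order, *Indiana Univ. Math. J.* 21 (1972).

[S] R. S. Strichartz, Multipliers on fractional Sobolev spaces, *J. Math. Mech.* 16 (1967).

[SS] P. Shmerkin and V. Suomala, Spatially independent martingales, intersections, and applications, *Mem. Amer. Math. Soc.* 251 (2018).

[T1] H. Triebel, *Fractals and Spectra*, Birkhäuser, 1997.

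[T2] H. Triebel, *Function Spaces and Wavelets on Domains*, European Mathematical Society, 2008.
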